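\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\l{\lambda}
\def\e{\epsilon}
\def\dl{\delta}
\def\qc{q_{\rm c}}
\def\bs{\beta_*}
\def\av#1{\langle#1\rangle}
\begin{document}

\title{The Range of Percolation Critical Exponents in Correlated Scale-Free Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which values the percolation exponents $\beta$, $\tau$ and $\gamma$ can take in a scale-free network, $P(k)\sim k^{-\l}$ with $k\ge2$, when the degrees of neighboring nodes are arbitrarily correlated. If the threshold is finite, the smallest possible $\beta$ is the uncorrelated one for $\l\ge(5+\sqrt3)/2$, and $\bs=(2\l-3)/(\l-2)$ for smaller $\l$. Every larger value occurs. Correlations can raise $\tau$ but never lower it. Whenever $\beta<\bs$ one has $\gamma=1$, and the three exponents are those of an uncorrelated network with a shifted $\l$. This rigidity ends exactly at $\bs$. If the threshold vanishes, $\beta$ fills the interval from $\l-1$ to $(\l-1)/(3-\l)$ for $2<\l<3$, and the half-line $\beta\ge\l-1$ for $\l\ge3$. No scaling hypothesis and no spectral gap are assumed.
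\end{abstract}
\maketitle

Random networks with broadly distributed degrees are a standard setting for questions about the robustness of large systems and the spread of disease~\cite{reviews}. The best studied case is the scale-free one, in which the fraction of nodes having $k$ links is
\begin{equation}\label{Pk}
P(k)=ck^{-\l},\qquad k\ge m,
\end{equation}
with $\l>2$. We take $m\ge2$ throughout~\cite{leaves}.

Let each node be kept with probability $q$, and let $s$ be the size of the cluster of a retained node. We write $\Phi(q,h)=1-\av{e^{-hs}}$, where infinite clusters contribute zero to the average. Then $S(q)=\Phi(q,0)$ is the fraction of retained nodes in the giant component~\cite{bond}. It is positive above a threshold $\qc$. Below $\qc$ we consider the mean cluster size $\chi(q)=\av{s}$. The critical exponents, when they exist, are defined by~\cite{tail}
\begin{equation}\label{def}
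S(q)=(q-\qc)^{\beta+o(1)},\qquad \Phi(\qc,h)=h^{\tau-2+o(1)},\qquad \chi(q)=(\qc-q)^{-\gamma+o(1)}.
\end{equation}

For uncorrelated networks Cohen, ben-Avraham and Havlin~\cite{cah} found $\beta=1/(3-\l)$ when $2<\l<3$, where $\qc=0$. For $\l>3$ the threshold is finite, that is $\qc>0$, and they obtained
\begin{equation}\label{unc}
\beta=\frac1{\mu-3},\qquad \tau=2+\frac1{\mu-2},\qquad \gamma=1,\qquad\text{with }\ \mu\equiv\min(\l,4).
\end{equation}
They suggested that $\l$ alone fixes the exponents, and left open why $\gamma$ is insensitive even to $\l$. The uncorrelated problem is by now well understood, including rigorous exponents~\cite{janson}, critical windows~\cite{dhara} and scaling functions~\cite{ctc}.

In real networks, however, the degrees of neighbors are correlated. This is described by the probability $P(l|k)$ that a link leaving a node of degree $k$ ends at a node of degree $l$. The percolation equations and the threshold of such networks were given in~\cite{newman,vm}. Goltsev, Dorogovtsev and Mendes~\cite{gdm} used an eigenmode expansion to obtain spectral conditions under which $\beta$ keeps its uncorrelated value, and solved two families of networks in which it does not. Mizutaka and Hasegawa~\cite{mh} found $\beta=(\l-1)/(3-\l)$ in a maximally disassortative network with $2<\l<3$ (see also~\cite{hooy}). These works show that correlations can change the exponents. To our knowledge it has not been determined how far they can change them.

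Here we answer this question. We allow every $P(l|k)$ for which
\begin{equation}\label{E}
E_{kl}\equiv kP(k)P(l|k)=E_{lk},
\end{equation}
as must hold in an undirected network, and which is irreducible: any two degrees are joined by a chain of pairs with $E_{kl}>0$. As in~\cite{cah,gdm}, we work in the limit of infinite size, where the network is locally a tree. For a finite threshold, which requires $\l>3$, we prove that
\begin{equation}\label{R1}
\beta\ge
\begin{cases}
\bs\equiv\dfrac{2\l-3}{\l-2}, & 3<\l\le\l_*,\\[8pt]
\dfrac1{\l-3}, & \l_*\le\l\le4,\\[8pt]
1, & \l\ge4,
\end{cases}
\qquad\quad \l_*=\frac{5+\sqrt3}{2}\approx3.37,
\end{equation}
and that
\begin{equation}\label{R2}
2+\frac1{\mu-2}\le\tau\le3,\qquad 0\le\gamma\le1 .
\end{equation}
Below $\bs$ the exponents are locked together:
\begin{equation}\label{R3}
\beta<\bs\quad\Longrightarrow\quad \gamma=1,\qquad \tau=2+\frac{\beta}{1+\beta}.
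\end{equation}
Here the existence of $\gamma$ and $\tau$ is part of the conclusion. These are the exponents~(\ref{unc}) with $\mu$ replaced by $3+1/\beta$. For a vanishing threshold we prove that
\begin{equation}\label{R4}
\l-1\le\beta\le\frac{\l-1}{3-\l}\quad(2<\l<3),\qquad\qquad \beta\ge\l-1\quad(\l\ge3).
\end{equation}
None of these statements can be improved. For each distribution~(\ref{Pk}), every value of a single exponent allowed by (\ref{R1}), (\ref{R2}) or~(\ref{R4}) is produced by some $P(l|k)$, and the conclusion of~(\ref{R3}) can fail at every $\beta\ge\bs$.

We begin with the basic equations. Let $v_k$ be the value of $1-\av{e^{-hs}}$ for the branch that starts at a retained node of degree $k$ reached along a link. With $b_k=k-1$ and $M_{kl}=P(l|k)$, the generating function method~\cite{newman,vm} gives
\begin{equation}\label{v}
v_k=1-e^{-h}\big[1-q(Mv)_k\big]^{b_k}.
\end{equation}
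The physical solution is the limit of the iteration started from $v=1$. It therefore increases with $q$, and it dominates every subsolution, meaning every vector with entries in $[0,1]$ that the right-hand side does not decrease. By irreducibility, either $v=0$ or all $v_k$ are positive. To obtain $\Phi$ one replaces the power $b_k$ by $k$ and averages over $P(k)$. The replacement multiplies $v_k$ by a factor between $1$ and $k/b_k\le2$. Hence
\begin{equation}\label{Phi}
\Phi\le(1,v)\le2\Phi,\qquad\text{where}\qquad (f,g)=\sum_k\nu_kf_kg_k,\qquad \nu_k=\frac{kP(k)}{k-1}.
\end{equation}
All norms refer to this scalar product, and $(1,1)\le2$. Products of vectors and inequalities between them are componentwise, and $1_X$ is the indicator of a set $X$ of degrees. The signs $\lesssim$ and $\asymp$ hide constants that depend only on the network.

The branching matrix $B_{kl}=b_kM_{kl}$ satisfies $B1=b$, and it is symmetric in this scalar product because $\nu_kB_{kl}=E_{kl}$. Taking the $b_k$th root in~(\ref{v}) gives
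\begin{equation}\label{master}
\phi(v)=qBv+\eta,\qquad \phi_k(t)=b_k\big[1-(1-t)^{1/b_k}\big]\equiv t+\psi_k(t),
\end{equation}
where $\eta_k=b_k[1-q(Mv)_k](1-e^{-h/b_k})$ lies between $(1-q)h/2$ and $h$ for $h\le1$. The Taylor coefficients of $\phi_k$ are nonnegative and $\phi_k(t)\le-\ln(1-t)$. Thus $\phi_k(t)/t$ is nondecreasing, $\psi_k\ge0$, and
\begin{equation}\label{psi}
\psi_k(t)\ge t^2/4\quad(k\ge3),\qquad\qquad \psi_k(t)\le t^2\quad(t\le1/2).
\end{equation}
We shall also use Schur's test: if a symmetric matrix $A$ with nonnegative entries obeys $Af\le af$ for some strictly positive $f$, then $\|A\|\le a$. It follows from $2|g_kg_l|\le g_k^2f_l/f_k+g_l^2f_k/f_l$.

The threshold is $\qc=1/\|B\|$ (cf.~\cite{vm,bjr}). Indeed, at $h=0$ we have $v\le qBv$, so $v=0$ if $q\|B\|<1$. If $q\|B\|>1$, some finite principal submatrix of $B$ has Perron eigenvalue above $1/q$, and a small multiple of its Perron vector is a nonzero subsolution. Since $(1,B1)>(1,1)$, we have $\qc<1$. For $\l\le3$ the norm of $B1$ is infinite, so $\qc=0$ whatever the correlations, as for the epidemic threshold studied in~\cite{bpv}.

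We now derive the bound on $\beta$ at a finite threshold. Put $T=\qc B$, so that $\|T\|=1$. Let $q=\qc(1+\dl)$, with $\dl,h\ge0$ small and not both zero, and write $y=v_m$. The first step is to show that $y$ measures the order parameter and controls the hubs from below:
\begin{equation}\label{harnack}
\Phi\asymp(1,v)\asymp y,\qquad\qquad v_k\gtrsim\min(1,ky).
\end{equation}
Let $W=\{k:v_k>1/2\}$. Outside $W$ we have $qBv\le\phi(v)\le2v$, while $(1_W,qBv)\le2(v,qBv)\le4\|v\|^2\le4(1,v)$. Therefore $q(b,v)=(1,qBv)\le6(1,v)$. It follows that at least half of $(1,v)$ comes from the finite set
\[
F=\{k:\ b_k\le12/\qc\},
\]
which must then contain $m$. Since $v_k\ge qM_{kl}v_l$, irreducibility makes all the $v_k$ with $k\in F$ comparable. This proves the first half of~(\ref{harnack}).

For the second half, let $y_0=\min(\tfrac12,\min_Fv_k)\asymp y$ and $f=\min(v,y_0)$. On $F$ we have $f=y_0\ge Mf$. Off $F$, Eq.~(\ref{v}) gives $v\ge1-e^{-12Mv}\ge\min(Mv,\tfrac12)\ge Mf$, and again $f\ge Mf$. But $\sum_kkP(k)(f-Mf)_k=0$ by~(\ref{E}), so $f=Mf$. Consequently $\sum_{kl}E_{kl}(f_k-f_l)^2=0$, and $f$ is constant. Thus $v\ge y_0$ everywhere, and $v_k\ge1-e^{-qb_ky_0}$, as claimed.

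The scalar product of~(\ref{master}) with $v$, together with~(\ref{psi}) and~(\ref{harnack}), now yields
\begin{equation}\label{energy}
y^{\mu-1}\lesssim\sum_{k\ge3}\nu_kv_k^3\le4\dl\|v\|^2+4h(1,v).
\end{equation}
The left inequality comes from the degrees $k\ge1/y$ if $\l<4$, and from any one degree if $\l\ge4$. If $\|v\|$ were of order $y$, setting $h=0$ would give $\beta\ge1/(\mu-3)$. The difficulty is that $v$ may concentrate on rare degrees, making $\|v\|$ much larger than $y$. We show next that this can happen only when $y$ is very small.

Let $h=0$ and let $\theta\ge\dl$ be a second small parameter. Denote by $T^\circ$ the matrix $T$ with row and column $m$ deleted, and let $G=(1+\theta-T^\circ)^{-1}$, extended by zero to the degree $m$. The entries of $G$ are nonnegative. The vector $u=1_m+GT1_m$ has $u_m=1$ and solves $(1+\theta-T)u=0$ for $k\ne m$. It is therefore the minimizer in
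\begin{equation}\label{a}
a(\theta)\equiv\frac1\theta\,\min_{f:\,f_m=1}\big(f,(1+\theta-T)f\big).
\end{equation}
From $(1+\dl)Tv\ge v$ we have $(1-T)v\le\dl v$. Using the positivity of $1-T$, and the trial vectors $1_m$ and $v/y$, we get
\begin{equation}\label{abounds}
\|u\|^2\le a(\theta)\lesssim1/\theta,\qquad\qquad a(\dl)\le2\|v\|^2/y^2 .
\end{equation}
The vector $v-yu$ vanishes at $m$ and satisfies $(1+\theta-T^\circ)(v-yu)\le2\theta v$. Applying $G$,
\begin{equation}\label{split}
v\le yu+2g,\qquad g\equiv\theta Gv\ge0 .
\end{equation}

To estimate $g$, note that $Tg\le2g$ for $k\ne m$, and hence
\[
\qc(b,g)=(1,Tg)\le2(1,g)+(1_m,Tg).
\]
The degrees outside $F$ contribute at most $\qc(b,g)/6$ to $2(1,g)$. For each $k\in F$ we have $g_k\lesssim(1_m,Tg)$, by applying $Tg\le2g$ along a shortest chain from $m$ to $k$. It follows that
\begin{equation}\label{flux}
(b,g)\lesssim(1_m,Tg)=\theta\,(GT1_m,v)\le\theta\|u\|\|v\| .
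\end{equation}
The degree distribution enters at this point. Let $g_<$ be the restriction of $g$ to $k\le K$. Since $b_k\sqrt{\nu_k}\asymp k^{1-\l/2}$, Eqs.~(\ref{abounds}) and~(\ref{flux}) give
\[
\|g_<\|\le\sum_{k\le K}\sqrt{\nu_k}\,g_k\lesssim K^{(\l-2)/2}(b,g)\lesssim\big(\theta K^{\l-2}\big)^{1/2}\|v\| .
\]
We choose $K=c_0\theta^{-1/(\l-2)}$, with a constant $c_0$ so small that $\|g_<\|\le\|v\|/8$. For small $\theta$ we have $K\ge2$.

Suppose that $\|v\|\ge4y\|u\|$. Let $v'$ equal $\min(v,2g)$ for $k>K$ and zero otherwise. By~(\ref{split}), $v\le yu+2g_<+v'$, so $\|v'\|\ge\|v\|/2$. The Cauchy--Schwarz inequality, followed by~(\ref{energy}) and~(\ref{flux}), gives
\[
\frac{\|v\|^4}{16}\le\|v'\|^4\le(1,v')\sum_{k>K}\nu_kv_k^3\lesssim\frac{(b,g)}{K}\,\dl\|v\|^2\lesssim\frac{\dl\theta}{K}\|u\|\|v\|^3 .
\]
Hence $y\le\|v\|/(4\|u\|)\lesssim\dl\theta/K$. We have thus proved, for all small $\theta\ge\dl$, the alternative
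\begin{equation}\label{alt}
\|v\|^2\le16\,a(\theta)\,y^2\qquad\text{or}\qquad y\lesssim\dl\,\theta^{(\l-1)/(\l-2)} .
\end{equation}

Observe that $1+(\l-1)/(\l-2)=\bs$. Assume now that
\begin{equation}\label{H}
S\ge\dl^{\beta'}\quad\text{for some }\beta'<\bs\text{ and all small }\dl ,
\end{equation}
as is the case when $\beta<\bs$. Take $\theta=\dl^r$, with $r<1$ close to $1$. The second possibility in~(\ref{alt}) is then excluded for small $\dl$. The first, combined with~(\ref{abounds}), gives $a(\dl)\le32\,a(\dl^r)$. After $O(\ln\ln\dl^{-1})$ iterations the argument of $a$ is of order one, so $a(\dl)$ grows at most as a power of $\ln\dl^{-1}$. Thus~(\ref{H}) implies
\begin{equation}\label{deloc}
a(\dl)=\dl^{o(1)},\qquad\qquad \|v\|^2=\dl^{o(1)}y^2 .
\end{equation}
Inserting this in~(\ref{energy}) gives $y^{\mu-3}\le\dl^{1+o(1)}$. We conclude that either $\beta\ge\bs$ or $\beta\ge1/(\mu-3)$. The two values cross where $2\l^2-10\l+11=0$, that is at $\l=\l_*$, and this proves~(\ref{R1}).

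When the threshold vanishes, $B$ is unbounded and a different argument is needed. We keep $h=0$. From $v\le qBv$ and $v\le1$,
\[
(1,v)\le q(b,v)\le\tfrac12(1,v)+q\sum_{b_k>1/(2q)}kP(k).
\]
Hence $S\lesssim q^{\l-1}$, which is the lower bound on $\beta$ in~(\ref{R4}).

For the upper bound let $2<\l<3$. Let $W_q=\{k:v_k>1/2\}$ as before, and let $U_q$ be its complement. For sets of degrees write $\nu(X)=(1,1_X)$ and $E(X,X')=\sum_{k\in X,\,l\in X'}E_{kl}=(1_X,B1_{X'})$. On $U_q$ we have $qBv\le2v$, so by Schur's test the restriction of $B$ to $U_q$ has norm at most $2/q$. Using also $1_{W_q}\le2v$ and~(\ref{Phi}), we obtain
\begin{equation}\label{three}
\nu(W_q)\le4S,\qquad E(U_q,W_q)\le\frac{8S}{q},\qquad E(X,X')\le\frac2q\sqrt{\nu(X)\nu(X')}\quad(X,X'\subset U_q).
\end{equation}
Let $L(q)=\av{k}-E(U_q,U_q)$ be the weight of the links that touch $W_q$. The links inside $W_q$ are not bounded by~(\ref{three}), but they can be counted at the value of $q$ where they first touch it. With $X=W_q\cap U_{q/2}$, Eq.~(\ref{three}) at $q$ and at $q/2$ gives
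\[
L(q)-L(q/2)=2E(X,U_q)+E(X,X)\le32\,S(q)/q .
\]
Moreover $L(q)\to0$ as $q\to0$, because $v_k\le qb_k$. Summing over $q,q/2,q/4,\dots$ and recalling that $\beta>1$, we find $L(q)\le q^{\beta-1+o(1)}$.

On the other hand, each link of a node of degree $k\ge K$ either touches $W_q$ or lies within $U_q$. Therefore
\[
K^{2-\l}\lesssim\sum_{k\ge K}kP(k)\lesssim L(q)+q^{-1}K^{(1-\l)/2}.
\]
If $K$ is a large constant times $q^{-2/(3-\l)}$, the last term can be absorbed on the left, leaving $L(q)\gtrsim q^{2(\l-2)/(3-\l)}$. Comparing the two bounds on $L$ gives $\beta\le(\l-1)/(3-\l)$ and completes the proof of~(\ref{R4}).

We return to a finite threshold and consider the exponent $\tau$. At $\dl=0$, Eq.~(\ref{energy}) gives $\Phi(\qc,h)\lesssim h^{1/(\mu-2)}$. Since also $\Phi\ge1-e^{-h}$, the bounds on $\tau$ in~(\ref{R2}) follow.

To relate $\tau$ to $\beta$, we compare the solution $v$ at $\dl>0$, $h=0$ with the solution $w$ at $\dl=0$, $h>0$. The method is familiar from sublinear elliptic equations~\cite{bo}. By~(\ref{master}),
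\begin{equation}\label{green}
w\,Tv-v\,Tw=\big[w\,\phi(v)-v\,\phi(w)\big]+v\,\eta-\dl\,w\,Tv .
\end{equation}
Sum the left-hand side with weights $\nu_k$ over $\Omega=\{k:v_k>w_k\}$. Pairs of degrees inside $\Omega$ cancel, and what remains is $\qc\sum_{k\in\Omega,\,l\notin\Omega}E_{kl}(w_kv_l-v_kw_l)\le0$. The sum over the complement $\Omega^c$ has the opposite sign. As $\phi_k(t)/t$ is nondecreasing, the bracket in~(\ref{green}) is nonnegative on $\Omega$ and nonpositive on $\Omega^c$. Hence
\[
(1_\Omega v,\eta)\le\dl\,(1_\Omega w,Tv)\le\dl\|v\|^2,\qquad\qquad \dl\,(1_{\Omega^c}w,Tv)\le h(1,v).
\]
The degree $m$ belongs to one of the two sets. Keeping only its term, and using $Tv\ge v/2$ and~(\ref{harnack}), we obtain a constant $C$ such that
\begin{equation}\label{compare}
w_m\le\max(y,\,Ch/\dl),\qquad\qquad w_m\ge y\quad\text{if }\ h\ge C\dl\|v\|^2/y .
\end{equation}
Here $w_m\asymp\Phi(\qc,h)$ and $y\asymp S$.

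If $\beta<\bs$, then by~(\ref{deloc}) the condition in~(\ref{compare}) reads $h\ge\dl^{1+\beta+o(1)}$. The two inequalities, taken at $\dl=h^{1/(1+\beta)+o(1)}$, give $w_m=h^{\beta/(1+\beta)+o(1)}$. This is the value of $\tau$ in~(\ref{R3}). We shall also need the converse: if $\tau<3$ exists, then
\begin{equation}\label{converse}
\beta_0\equiv\frac{\tau-2}{3-\tau}<\bs\quad\Longrightarrow\quad\beta=\beta_0 .
\end{equation}
To see this, take $h=\dl^{1+\beta_0+\xi}$ with any $\xi>0$. Then $w_m=\dl^{\beta_0+(\tau-2)\xi+o(1)}$ is much larger than $h/\dl$, so $y\ge w_m$. Thus $y\ge\dl^{\beta_0+o(1)}$, and (\ref{H}) and~(\ref{deloc}) hold. The second part of~(\ref{compare}) now gives $y\le(\dl y)^{\tau-2+o(1)}$, that is $y\le\dl^{\beta_0+o(1)}$.

The exponent $\gamma$ follows from the same function $a(\theta)$. Counting paths gives $\chi=1+\sum_{n\ge1}q^n(1,B^n1)$. At $q=\qc/(1+\theta)$, therefore, $\chi\asymp(1,(1+\theta-T)^{-1}1)$. The resolvent has norm at most $1/\theta$ and nonnegative entries, and by~(\ref{a}) its matrix element on $1_m$ is $\nu_m^2/[\theta a(\theta)]$. Hence
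\begin{equation}\label{chi}
\frac1{\theta\,a(\theta)}\lesssim\chi\lesssim\frac1\theta .
\end{equation}
Since $\chi\ge1$, this gives $0\le\gamma\le1$. If $\beta<\bs$, then~(\ref{deloc}) gives $\gamma=1$. The proofs of (\ref{R2}) and~(\ref{R3}) are now complete. Equation~(\ref{chi}) also accounts for the constant $\gamma$ in~(\ref{unc}), by the spectral mechanism known for inhomogeneous random graphs~\cite{jr}. Without correlations $Tb=b$, and $\|b\|<\infty$ for all $\l>3$, so $a(\theta)$ is bounded.

It remains to show that all the allowed values occur. We use networks in which a node of degree $k>m$ is linked only to nodes of its own degree and to nodes of degree $m$. They combine the enhanced diagonal of the assortative model of~\cite{gdm} with the wiring of~\cite{mh}. For $k>m$ let
\begin{equation}\label{star}
B_{kk}=\alpha_k,\qquad B_{km}=b_k-\alpha_k>0,\qquad B_{mk}=\nu_kB_{km}/\nu_m,
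\end{equation}
and let the nodes of degree $m$ use their remaining links among themselves. To make sure that they have enough links, fix $K_0$ with $\sum_{k>K_0}kP(k)\le mP(m)/2$. For $m<k\le K_0$ fix $\alpha_k$ so close to $b_k$ that these degrees take up at most the other half. Any choice $0\le\alpha_k\le b_k/2$ for $k>K_0$ then defines an irreducible network with the distribution~(\ref{Pk}), in which $B_{km}\asymp k$ and $B_{mk}\asymp k^{1-\l}$. Equation~(\ref{master}) becomes
\begin{gather}
\psi_k(v_k)+(1-q\alpha_k)v_k=J_k\equiv qB_{km}y+\eta_k\qquad(k>m),\label{sk}\\
\phi_m(y)=qB_{mm}y+q\sum_{k>m}B_{mk}v_k+\eta_m .\label{sm}
\end{gather}
For $q>\qc$, Eqs.~(\ref{sk}), (\ref{psi}) and~(\ref{v}) give the lower bounds
\begin{equation}\label{low}
v_k\ge\min(\tfrac12,\,q\alpha_k-1),\qquad\qquad y\gtrsim q\sum_{k>m}k^{1-\l}v_k .
\end{equation}

For a vanishing threshold, take $\alpha_k=k^x/4$ for $k>K_0$, where $0<x\le1$ and $x\ge(3-\l)/2$. Then $\|B\|\ge\sup_k\alpha_k=\infty$. Let $h=0$ and $K=q^{-1/x}$. By~(\ref{low}), $v_k\ge1/2$ for $k\ge8^{1/x}K$, so $y\gtrsim qK^{2-\l}$. For $m<k\le K$ and small $q$, Eq.~(\ref{sk}) gives $v_k\le2qky$. Inserting this in~(\ref{sm}) we get, uniformly in $0<c_1\le1$,
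\[
y\lesssim qy+q^2y\sum_{k\le c_1K}k^{2-\l}+q(c_1K)^{2-\l}.
\]
The coefficient of $y$ in the middle term is $O(c_1^{3-\l})$ if $\l<3$, because $q^2K^{3-\l}\le1$. It tends to zero with $q$ if $\l\ge3$. Taking $c_1$ small, we conclude that $y\asymp qK^{2-\l}$. Since $qK\ge1$, we also have $y\lesssim S\lesssim y+K^{1-\l}\lesssim y$. Hence
\begin{equation}\label{fam1}
\beta=1+\frac{\l-2}{x},
\end{equation}
which covers all of~(\ref{R4}). Exponents of this form were found in~\cite{gdm}, up to the uncorrelated value when $\l<3$, and the upper endpoint is that of~\cite{mh}.

For a finite threshold let $\l>3$, and write $\alpha_k=\Lambda(1-\e_k)$ with $0<\e_k\le1$. The vector defined by $p_m=1$ and $p_k=B_{km}/(\Lambda\e_k)$ satisfies $(Bp)_k=\Lambda p_k$ for $k>m$, and $(Bp)_m=\Lambda R$, where
\begin{equation}\label{R}
R=\frac{B_{mm}}{\Lambda}+\sum_{k>m}\frac{B_{mk}B_{km}}{\Lambda^2\e_k}.
\end{equation}
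Fix $\Lambda\ge2K_0$ so large that $R\le1/8$ when $\e_k=1$ for all $k>K_0$. We shall lower $\e_k$ only for $k>2\Lambda+1$, which respects $\alpha_k\le b_k/2$. If $R\le1$, Schur's test gives $\|B\|\le\Lambda$. Equality holds if in addition $\inf_k\e_k=0$, or if $R=1$ and $\|p\|<\infty$. One of these applies in each case below, so $\qc=1/\Lambda$.

In these networks the equation $(1+\theta-T)f=1$ can be solved explicitly. It gives $f_k=(1+T_{km}f_m)/(\theta+\e_k)$ and $f_mD(\theta)=1+\sum_{k>m}T_{mk}/(\theta+\e_k)$, with $D$ as below. Because $\sum_kk^{2-\l}/\e_k<\infty$, it follows that at $q=\qc/(1+\theta)$
\begin{equation}\label{D}
\frac1\chi\asymp D(\theta)=1-R+\theta+\sum_{k>m}\frac{T_{mk}T_{km}}{\e_k}\,\frac{\theta}{\theta+\e_k}.
\end{equation}

The values $\beta\ge\bs$ come from a sparse sequence of degrees that are nearly critical on their own. Let $0<x\le\l-2$, and set $\e_k=j^2k^{-x}$ for $k=2^j$, $j\ge j_0$. For large $j_0$ we have $R\le1/4$. Take $h=0$ and $q=\qc(1+\dl)$. The smallest degree with $\e_k\le\dl/4$ is $k=\dl^{-1/x+o(1)}$. It has $q\alpha_k-1\ge\dl/2$, so~(\ref{low}) gives $y\gtrsim\dl k^{1-\l}$.

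For the matching upper bound, use $1-q\alpha_k\ge\e_k-\dl$ and $J_k=(1+\dl)\e_kp_ky$ in~(\ref{sk}). If $\e_k\ge2\dl$, then $v_k\le2J_k/\e_k$. If $\e_k<2\dl$, then $v_k^2/4\le\dl v_k+J_k$, so that $v_k\le4\dl+2\sqrt{J_k}\le5\dl+2J_k/\e_k$. Equation~(\ref{sm}) now gives
\[
\big[1-2(1+\dl)^2R\big]\,y\lesssim\dl\sum_{\e_k<2\dl}k^{1-\l}.
\]
The bracket is at least $1/4$ for small $\dl$, and therefore
\begin{equation}\label{fam2}
\beta=1+\frac{\l-1}{x},\qquad 0<x\le\l-2 .
\end{equation}
This covers every $\beta\ge\bs$. Since $R<1$, Eq.~(\ref{D}) shows that $\chi$ stays bounded up to $\qc$. Thus $\gamma=0$, and $\Phi\le h\chi$ gives $\tau=3$. The conclusion of~(\ref{R3}) therefore fails in these networks, even at $\beta=\bs$.

The remaining values come from tuning $R$ to unity. Let $0\le x<\l-3$, and set $\e_k=\min(1,Ak^{-x})$ for all $k>2\Lambda+1$. As $A$ decreases from $\infty$ to $0$, $R$ grows continuously from at most $1/8$ to $\infty$. We choose $A$ so that $R=1$. Then $Tp=p$, with $p_k\asymp k^{1+x}$ and $(1,p)<\infty$. At $q=\qc$, the scalar product of~(\ref{master}) with $p$ gives $(p,\psi(v))=(p,\eta)\asymp h$.

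Equation~(\ref{sk}) now reads $\psi_k+\e_kv_k=J_k$, where $J_k\asymp ky$ because $h\lesssim y$. It implies $\psi_k\asymp\min(J_k,J_k^2/\e_k^2)$. Indeed, the lower bound follows from $J_k\le\psi_k+2\e_k\sqrt{\psi_k}$, and the upper bound from $\psi_k\le J_k$, $v_k\le J_k/\e_k$ and~(\ref{psi}). The degree $m$ contributes only $O(y^2)$ to $(p,\psi(v))$. Together with~(\ref{D}) we obtain
\[
h\asymp\sum_kk^{1+x-\l}\min\big(ky,\;k^{2+2x}y^2\big),\qquad\qquad
\frac1\chi\asymp\sum_kk^{2+x-\l}\min\big(1,\;\theta k^x\big).
\]
Splitting the sums at $k=y^{-1/(1+2x)}$ and at $k=\theta^{-1/x}$, respectively, gives
\begin{equation}\label{fam3}
\frac{\tau-2}{3-\tau}=\max\Big(1,\;\frac{1+2x}{\l-3-x}\Big),\qquad\qquad \gamma=\min\Big(1,\;\frac{\l-3-x}{x}\Big),
\end{equation}
with $\gamma=1$ at $x=0$. As $x$ varies, $\tau$ takes every value in $[2+1/(\mu-2),3)$ and $\gamma$ every value in $(0,1]$. By~(\ref{converse}), $\beta$ takes every value with $1/(\mu-3)\le\beta<\bs$. Together with the preceding family, this exhausts (\ref{R1}) and~(\ref{R2}).

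In summary, we have found the exact range of each of the exponents $\beta$, $\tau$ and $\gamma$ at a finite threshold, and of $\beta$ at a vanishing one, over all irreducible degree correlations of a scale-free network with $m\ge2$. The degree distribution does not fix the exponents, but it confines them. For $\l<4$ no correlations can restore the regular mean-field values $\beta=1$ and $\tau=5/2$. At a finite threshold the uncorrelated $\tau$ is always the smallest possible, whereas the uncorrelated $\beta$ is the smallest only for $\l\ge\l_*$. The value $\gamma=1$ can be lost only if $\beta\ge\bs$.

Above $\bs$ we have determined the range of each exponent separately, but not which triples $(\beta,\tau,\gamma)$ can occur together. That question remains open, as does the effect of general correlations on finite-size scaling.

\begin{thebibliography}{99}
\bibitem{leaves} This restriction cannot be dropped. If nodes of degree one are present, hubs can spend almost all their links on them, and $\l$ no longer describes the branching of the network. The disassortative model of Ref.~\cite{gdm} is of this kind.
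\bibitem{tail} $\Phi(\qc,h)$ is within constant factors of $h\int_0^{1/h}{\rm Prob}(s>t)\,dt$. For $\tau<3$ our definition is thus the cumulative form of the usual law $n_s\sim s^{-\tau}$ for the cluster numbers. The value $\tau=3$ also covers any faster decay.
\end{thebibliography}

\end{document}
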